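# An elementary construction of overtwisted energy-minimizing curl eigenfields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghrist and Komendarczyk proved that, for every closed oriented surface $\Sigma$ of positive genus, some product metric on $S^1\times\Sigma$ has an energy-minimizing curl eigenfield orthogonal to an overtwisted contact structure. We give a short direct proof. It uses no collapsing metrics, genericity theorems, spectral theory of curl, or convex surface theory. It works in every conformal class on $\Sigma$.

## 1. The theorem

Let $M$ be a closed oriented Riemannian 3-manifold with Hodge star $\star$. A vector field $v$ with dual 1-form $\alpha$ is a *curl eigenfield* if $\star d\alpha=\mu\alpha$ for a constant $\mu$. If $\mu\ne0$ and $v$ has no zeros, then $\ker\alpha$ is a contact structure. As in [GK], it is *overtwisted* if some embedded disc has boundary tangent to $\ker\alpha$ and is transverse to $\ker\alpha$ near that boundary.

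The field $v$ is *energy-minimizing* if
$$\|\varphi_*v\|\ge\|v\|$$
for every volume-preserving diffeomorphism $\varphi$, where $\|\cdot\|$ is the $L^2$ norm. This is Arnold's variational problem [AK, Ch. III]. The orbit of $v$ is called coadjoint in [GK] and adjoint in [PS]. The appendix explains why this is the action that must be meant in [GK].

**Theorem.** *Let $\Sigma$ be a closed connected oriented surface of genus at least one. In every conformal class on $\Sigma$ there is a smooth metric $g$, together with a function $f$ on $\Sigma$, with the following property. For $0<\ell\le2\pi$, give $M=(\mathbb R/\ell\mathbb Z)\times\Sigma$ the product metric $dt^2+g$, and put*
$$\alpha=f\,dt-*df,$$
*where $*$ is the Hodge star of $\Sigma$. Then:*

1. *$\alpha$ has no zeros, and $\star d\alpha=\alpha$;*
2. *the dual field $v$ is energy-minimizing, and every nonzero eigenvalue $\mu$ of curl has $|\mu|\ge1$;*
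3. *$\ker\alpha$ is overtwisted.*

Rescaling gives any prescribed length of the circle.

### Previous work

Apart from the prescribed conformal class, this is the main theorem of Ghrist and Komendarczyk [GK, Theorem 4.4]. It answered a question of Etnyre and Ghrist [EG]. Their proof, the simplest I know of in the literature, has three ingredients.

* **A first Laplace eigenfunction with a regular contractible nodal circle.** Komendarczyk [K] obtains one by collapsing a connected sum. He uses Takahashi's eigenvalue convergence theorem, Uhlenbeck's genericity theorems, uniform Sobolev extensions, and smooth convergence of eigenfunctions.
* **The first curl eigenvalue of a product.** In [GK] this is computed from the Hodge Laplacian on 1-forms. Minimality then follows from the spectral theorem for curl.
* **Giroux's criterion** [Gi] for overtwistedness. The case needed, a connected dividing set, is proved in [H] by Legendrian realization and folding.

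Lisi [L] later realized any dividing multicurve as the nodal set of *some* eigenfunction, but did not show that it is a first eigenfunction. The results of [EP, EPS] prescribe the nodal set of a first eigenfunction in dimensions at least three.

### What is new

Each of the three ingredients is replaced by a short argument, given in full.

* We write down the eigenfunction, and show that it is a first eigenfunction by a computation on one fixed flat collar of its nodal circle (§§2–3). This computation needs no information about the metric outside the collar, so no limit is taken. This is the main simplification.
* We prove the sharp helicity inequality on the product directly from Wirtinger's inequality (§4).
* We exhibit an overtwisted disc as a graph over a rounded fundamental polygon of $\Sigma$ (§5).

Besides Stokes' theorem and textbook facts about surfaces, we use only two results.

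* *Poisson's equation.* On a closed connected Riemannian surface, $\Delta\beta=\psi$ has a smooth solution whenever $\psi$ is smooth with integral zero. Here $\Delta=-\operatorname{div}\operatorname{grad}$.
* *Wirtinger's inequality.* A smooth function $w$ of mean zero on a circle of length at most $2\pi$ satisfies $\int w^2\le\int (w')^2$.

The formula for $\alpha$ is from [K, GK], and the use of helicity is Arnold's. The idea of choosing the function first, as a sine across a collar, and then defining the metric from it is Lisi's. Identity (2) below is Picone's. Lifting the boundary of a fundamental polygon is familiar from proofs of the Milnor–Wood inequality; compare [Gi].

## 2. The metric and the eigenfield

Take a conformal coordinate $z=e^{x+i\theta}$ on a disc in $\Sigma$, scaled so that its range contains $\{|z|\le e^4\}$. Choose a metric $g_0$ in the conformal class that equals $dx^2+d\theta^2$ on the cylinder $-4\le x\le4$. Extend $x$ from this cylinder to $\Sigma$ by the constants $-4$ and $4$ on the two complementary pieces. Put
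$$B=\{x\le0\},\qquad C=\{|x|\le2\}.$$
Thus $B$ is a disc and $C$ is a flat collar of $\partial B$.

Let $\chi$ be a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,3]$ and to $0$ on $[\pi,\infty)$. Set
$$F(x)=\tfrac12\int_0^x\chi(s)\cos(s/2)\,ds .$$
Then $F$ is odd, nondecreasing, and equal to $\sin(x/2)$ on $[-3,3]$. It is concave on $[0,\infty)$ and constant on $[\pi,\infty)$. In particular, $F(x)$ is a smooth function on $\Sigma$.

Choose a smooth function $\psi$ of integral zero that equals $\pm1$ on $\{\pm x\ge3\}$. Solve Poisson's equation for $\psi$ in the metric $g_0$, and multiply the solution by a cutoff. This gives a smooth function $\beta$ with
$$\beta=0\ \text{ on }C,\qquad \Delta_0\beta=\pm1\ \text{ on }\{\pm x\ge3\}.$$
Define
$$f=F(x)+\varepsilon\beta .$$

For small $\varepsilon>0$, both $f$ and $\Delta_0f$ are positive on $\{x\ge2\}$, because:

* $F\ge\sin1$ on $\{x\ge2\}$;
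* $\Delta_0F\ge\frac14\sin1$ on $\{2\le x\le3\}$;
* $\Delta_0f=-F''+\varepsilon\ge\varepsilon$ on $\{x\ge3\}$.

In the same way, both are negative on $\{x\le-2\}$. Fix such an $\varepsilon$. On $C$ we have $f=\sin(x/2)$ and $\Delta_0f=f/4$. Hence
$$\rho=\Delta_0f/f$$
defines a smooth positive function on $\Sigma$, equal to $\frac14$ on $C$. Put $g=\rho g_0$. Since $\Delta_g=\rho^{-1}\Delta_0$ in dimension two,
$$\Delta_gf=f,\qquad \{f\le0\}=B,\qquad df\ne0\ \text{ on }\{f=0\}=\partial B. \tag{1}$$

**Proof of part 1.** Let $\omega$ be the area form of $g$, and orient $M$ by $\mathrm{vol}=dt\wedge\omega$. Then $\star dt=\omega$, and $\star b=-dt\wedge *b$ for 1-forms $b$ on $\Sigma$. By (1), $d{*df}=-f\omega$. Therefore
$$d\alpha=df\wedge dt+f\omega=\star\alpha,\qquad |\alpha|^2=f^2+|df|^2>0. \qquad\square$$

## 3. The eigenvalue 1 is the first

**Lemma 1.** *For every $u\in C^\infty(\Sigma)$ there is a constant $c$ such that*
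$$\int_\Sigma(u-c)^2\,\omega\le\int_\Sigma|du|_g^2\,\omega .$$

*Proof.* Subtract a constant so that $u$ has mean zero on the circle $x=0$. In this proof, norms and integrals refer to $g_0$. Put
$$Q_\Omega(u)=\int_\Omega\bigl(|du|^2-\rho u^2\bigr).$$
The Dirichlet integral is conformally invariant, so it suffices to show $Q_\Sigma(u)\ge0$.

Wherever $h=u/f$ is smooth, the equation $\Delta_0f=\rho f$ gives
$$|du|^2-\rho u^2=f^2|dh|^2+\operatorname{div}(h^2f\,\nabla f). \tag{2}$$
On both circles of $\partial C$, with $\nu$ the unit normal pointing out of $C$,
$$\partial_\nu f/f=k:=\tfrac12\cot1<\tfrac12 .$$
Integrating (2) over the complement of $C$, where $f\neq0$, gives
$$Q_{\Sigma\setminus C}(u)\ge-k\int_{\partial C}u^2. \tag{3}$$

On $C$ write $u=\bar u(x)+w$, where $\bar u$ is the average over $\theta$. Since $\bar u(0)=0$, the quotient $\bar u/f$ is smooth on all of $C$. So (2) applies to $\bar u$ and gives
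$$Q_C(\bar u)\ge k\int_{\partial C}\bar u^2. \tag{4}$$

For $w$, using $|x|\le2$, we have
$$\int_{\partial C}w^2=\tfrac12\int_C\partial_x(xw^2)=\int_C\bigl(\tfrac12w^2+xww_x\bigr)\le\int_C\bigl(w^2+2w_x^2\bigr).$$
Wirtinger's inequality in $\theta$, together with $\rho=\frac14$ on $C$, now gives
$$Q_C(w)\ge\int_C\bigl(w_x^2+\tfrac34w^2\bigr)\ge k\int_{\partial C}w^2. \tag{5}$$

All cross terms between $\bar u$ and $w$ integrate to zero in $\theta$. Thus (4) and (5) add up to $Q_C(u)\ge k\int_{\partial C}u^2$. Adding (3) finishes the proof. $\square$

## 4. The field minimizes energy

**Lemma 2.** *Every smooth 1-form $A$ on $M$ satisfies $\left|\int_MA\wedge dA\right|\le\|dA\|^2$.*

*Proof.* Neither side changes if we add an exact form to $A$. Let $h\in C^\infty(\Sigma)$ be the average of $A(\partial_t)$ over $t$. After subtracting the differential of the periodic function $\int_0^t(A(\partial_t)-h)$, we have
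$$A=h\,dt+b,\qquad dA=dt\wedge(\dot b-dh)+d_\Sigma b,$$
where $b$ is a $t$-dependent 1-form on $\Sigma$ and $\dot b=\partial_tb$. Since $\dot b$ has mean zero in $t$, it is $L^2$-orthogonal to $dh$. Hence
$$\|dA\|^2=\|dh\|^2+\|d_\Sigma b\|^2+\|\dot b\|^2 .$$

Let $\bar b$ be the average of $b$ over $t$, and let $c$ be the constant that Lemma 1 gives for $h$. By Stokes' theorem, $\int_\Sigma b\wedge dh=\int_\Sigma h\,d_\Sigma b$ and $\int_\Sigma d_\Sigma b=0$. Therefore
$$
\begin{aligned}
\int_MA\wedge dA&=\int_Mdt\wedge\bigl(h\,d_\Sigma b+b\wedge dh-b\wedge\dot b\bigr)\\
&=\int_Mdt\wedge\bigl(2(h-c)\,d_\Sigma b-(b-\bar b)\wedge\dot b\bigr).
\end{aligned}
$$
The absolute value of this is at most
$$\|h-c\|^2+\|d_\Sigma b\|^2+\|b-\bar b\|\,\|\dot b\| .$$
Finally, $\|h-c\|\le\|dh\|$ by Lemma 1, and $\|b-\bar b\|\le\|\dot b\|$ by Wirtinger's inequality. $\square$

**Proof of part 2.** Let $\varphi$ preserve volume, and put $A=(\varphi^{-1})^*\alpha$. From $d\alpha=\star\alpha=\iota_v\mathrm{vol}$ we get $dA=\pm\iota_{\varphi_*v}\mathrm{vol}$. By Lemma 2 and a change of variables,
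$$\|\varphi_*v\|^2=\|dA\|^2\ge\Bigl|\int_MA\wedge dA\Bigr|=\int_M\alpha\wedge d\alpha=\|v\|^2 .$$
For a curl eigenform with eigenvalue $\mu$, Lemma 2 says $|\mu|\le\mu^2$. So $\mu=0$ or $|\mu|\ge1$. $\square$

## 5. An overtwisted disc

**Proof of part 3.** Over $\Sigma\setminus B$ we have $\ker\alpha=\ker(dt-\lambda)$, where
$$\lambda=\frac{*df}{f},\qquad d\lambda=-\Bigl(1+\frac{|df|^2}{f^2}\Bigr)\omega\ne0 .$$
So setting $t=\int\lambda$ lifts any curve in $\Sigma\setminus B$ to a curve tangent to $\ker\alpha$. Since $d\lambda\ne0$, Stokes' theorem shows:

> $(\dagger)$ Pushing a short subarc of such a curve slightly to the left or right changes $\int\lambda$ by any prescribed sufficiently small amount.

*Step 1: lift a polygon.* Let $n\ge2$ be twice the genus. Present $\Sigma$ as a $2n$-gon with opposite sides identified, with boundary word
$$c_1\cdots c_n\,c_1^{-1}\cdots c_n^{-1}.$$
Regard it as a fundamental polygon $P$, with smooth sides, in the universal cover $\widetilde\Sigma$. Since $B$ is a disc, after an isotopy the loops $c_i$ miss $B$. We also write $\lambda$ for its pullback to the cover.

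Put $a_i=\int_{c_i}\lambda$. The sides cancel in pairs, so $\int_{\partial P}\lambda=0$, and $\lambda$ has a primitive $\tau:\partial P\to\mathbb R$. Normalized to vanish at the initial corner, $\tau$ takes the following values at the $2n$ corners:
$$a_1+\dots+a_j\quad\text{and}\quad a_{j+1}+\dots+a_n\qquad(1\le j\le n).$$
These are $2n$ distinct linear forms in $(a_1,\dots,a_n)$. Their values are therefore distinct modulo $\ell$ outside a countable union of hyperplanes. By $(\dagger)$ we can vary the $a_i$ independently by moving the loops slightly. So we may assume that the corner values are distinct modulo $\ell$.

*Step 2: the lift is embedded.* Extend $\tau$ continuously to $\widetilde\Sigma$. We claim that the covering map $\Pi:\mathbb R\times\widetilde\Sigma\to M$ is injective on the graph of $\tau|_P$.

Suppose that distinct points $p,q\in P$ have the same image in $\Sigma$. They are either two corners or corresponding points of opposite sides. In the second case $\tau(p)-\tau(q)$ stays constant as the points slide along their sides, because $d\tau=\lambda$ along both. So in either case $\tau(p)-\tau(q)$ is the difference of the values at two distinct corners. This is nonzero modulo $\ell$, which proves the claim.

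A local diffeomorphism that is injective on a compact set is injective on a neighbourhood of it. Hence, for some $\delta>0$ and some neighbourhood $U$ of $P$, the map $\Pi$ embeds
$$W=\{(t,p):p\in U,\ |t-\tau(p)|<\delta\}.$$

*Step 3: round the corners.* Round off the corners of $P$ by very short arcs. This changes $\int_{\partial P}\lambda$ by an arbitrarily small amount, which we cancel using $(\dagger)$. We obtain a smooth closed disc $D\subset U$ with $\int_{\partial D}\lambda=0$. If the changes are small enough, $\lambda|_{\partial D}$ has a primitive $\sigma$ with $|\sigma-\tau|<\delta$.

Extend $\sigma$ smoothly to a thin collar of $\partial D$, with normal derivative $\partial_\nu\sigma=\lambda(\nu)+1$ on $\partial D$. Then patch it with a smooth approximation of $\tau$, using a partition of unity. This gives a smooth function $\sigma$ on $D$ with $|\sigma-\tau|<\delta$.

The graph of $\sigma$ lies in $W$, so its image under $\Pi$ is a smoothly embedded disc in $M$. At points of $\partial D$, the form $d\sigma-\lambda$ vanishes on $T\partial D$ and takes the value $1$ on $\nu$. Thus the boundary of the disc is tangent to $\ker\alpha$, and the disc is transverse to $\ker\alpha$ near its boundary. So $\ker\alpha$ is overtwisted. $\square$

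This completes the proof of the theorem. Choosing $\partial_\nu\sigma=\lambda(\nu)$ instead gives a disc tangent to $\ker\alpha$ along its whole boundary, which is the other common definition of an overtwisted disc.

## Appendix. Which action is meant

This appendix is not used in the proof.

In [GK], divergence-free fields are identified with their dual 1-forms, and the orbit is written $\{\varphi_*\alpha\}$. Minimality is deduced there from invariance of the helicity $(\operatorname{curl}^{-1}v,v)$, which holds for the action on vector fields. That is the action used above, and it is also how [PS] reads [GK]. The notation could instead suggest pulling back $\alpha$ as a 1-form. Under that reading no example could exist.

**Proposition.** *Let $\alpha$ be a nowhere-zero curl eigenform with $\mu\neq0$ on a closed oriented Riemannian 3-manifold. Then $\|\varphi^*\alpha\|<\|\alpha\|$ for some volume-preserving $\varphi$ isotopic to the identity.*

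*Proof.* Rescale and orient so that $\mu=1$. As in [PS], we vary along a divergence-free field $Y$ tangent to $\ker\alpha$. Let $\varphi_s$ be its flow, and put $\gamma=\mathcal L_Y\alpha=\iota_Yd\alpha$. The quadratic form $q(A)=\|A\|^2-\int A\wedge dA$ has $\alpha$ in its kernel, so
$$\|\varphi_s^*\alpha\|^2-\|\alpha\|^2=q(\varphi_s^*\alpha)=q(\varphi_s^*\alpha-\alpha)=s^2q(\gamma)+O(s^3).$$
It suffices to find $Y$ with $q(\gamma)<0$.

In Darboux coordinates, $\alpha=dz-y\,dx$ and $\mathrm{vol}=m\,dx\,dy\,dz$ with $m>0$. The field $Y=m^{-1}\bigl(p\,(\partial_x+y\partial_z)+r\,\partial_y\bigr)$ is divergence-free when $p_x+yp_z+r_y=0$. It gives
$$\gamma=\frac{p\,dy-r\,dx}{m},\qquad\gamma\wedge d\gamma=\frac{rp_z-pr_z}{m^2}\,dx\,dy\,dz .$$

Take a nonzero even bump function $\eta(y)\ge0$. Then $\kappa(y)=\int_y^\infty s\,\eta(s)\,ds$ is also even, nonnegative and compactly supported. For a nonzero smooth compactly supported function $u(x,z)$, put
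$$p=\eta u_z+\eta'u_x,\qquad r=\kappa u_{zz}-y\eta u_{xz}-\eta u_{xx}.$$
These satisfy the divergence condition. Parity in $y$ and integration by parts give
$$\int_{\mathbb R^3}(rp_z-pr_z)=\int_{\mathbb R^3}\bigl(2\kappa\eta\,u_{zz}^2-\eta^2u_{xz}^2\bigr).$$
This is positive once $u$ is stretched enough in the $x$ direction.

Now evaluate $p$ and $r$ at $(x/\epsilon,y/\epsilon,z/\epsilon^2)$. The divergence condition persists, and for small $\epsilon$ the support lies in the chart. As $\epsilon\to0$, we have $\|\gamma\|^2=O(\epsilon^4)$, while $\int\gamma\wedge d\gamma\sim c\,\epsilon^2$ with $c>0$. Hence $q(\gamma)<0$ for small $\epsilon$. $\square$
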